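\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\der}{der}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[The characteristic function of a doubly infinite Jacobi matrix]
{The characteristic function of a doubly infinite Jacobi matrix: a short proof and a correction}
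\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of \v Stampach describes the spectrum and the resolvent of a complex doubly infinite Jacobi matrix by means of a characteristic function. Its first claim, that the minimal and maximal operators coincide, is shown to be false in general, and an explicit necessary and sufficient condition is given in its place. The remaining claims, and the accompanying theorem on algebraic multiplicities, are proved under the original assumptions for the operator defined within the form domain of the diagonal. The proof consists of the ratio test, the Fredholm alternative, and the computation of one residue.
\end{abstract}

\maketitle

\section{Introduction}

\v Stampach and \v S\v tov\'\i\v cek \cite{SS11,SS13} attached to a class of semi-infinite Jacobi matrices an analytic function whose zeros locate the eigenvalues. In \cite{S17}, \v Stampach carried this construction over to the doubly infinite matrix $\cJ$ acting on complex sequences by
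\[
 (\cJ u)_n=w_{n-1}u_{n-1}+\lambda_nu_n+w_nu_{n+1},\quad n\in\Z,
\]
where $\lambda_n\in\C$ and $w_n\in\C\setminus\{0\}$. The assumptions are the convergence condition \eqref{eq:assum} below and that the characteristic function $F_{\cJ}$ is not identically zero. The main result \cite[Thm.~14]{S17} has three claims: (i) the minimal and maximal operators of $\cJ$ are equal; (ii) away from the limit points of the diagonal, the spectrum consists of eigenvalues and is the zero set of $F_{\cJ}$; (iii) the Green function is given by an explicit formula. A second result \cite[Thm.~20]{S17} identifies algebraic multiplicities with orders of zeros. (All references to \cite{S17} are to the arXiv text of February 2017.)

This article has two purposes. The first is a correction. \emph{The theorem cannot be proved as printed, because claim {\rm(i)} is false}; Example~\ref{ex:counter} is a real counterexample. We replace (i) by a necessary and sufficient condition. The second purpose is a short proof of all the other claims of both theorems, with no added assumption, for the operator $J$ given by $\cJ$ on
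\begin{equation}\label{eq:dom}
 \Dom J:=\Big\{u \;\Big|\; \sum_{n\in\Z}(1+|\lambda_n|)|u_n|^2<\infty,\ \cJ u\in\ell^2(\Z)\Big\}.
\end{equation}
Whenever (i) is true, $J$ is the operator of \cite{S17}, so the original statements are recovered in every case in which they hold. When (i) is false, $J$ is the only operator for which (iii) holds.

The domain \eqref{eq:dom} is also the source of the simplification. On it, the Fredholm alternative provides the resolvent, and no estimate of the Green matrix is needed. The Riesz projection then provides the generalized eigenvectors. This replaces the three preparatory lemmas of \cite[Sec.~3]{S17}, which involve Wall's invariability theorem, an induction on Casoratians, and bounds for derivatives of solutions. No result of \cite{SS11,SS13,S17} is used without proof.

Several ingredients are borrowed. The identities of Subsection~\ref{subsec:F}, the solutions $f,g$, and their Wronskian come from \cite{SS11,SS13}. Their local regularization and the formula for the Green function are those of \cite{S17}. The domain \eqref{eq:dom} follows the idea of the pseudo-Friedrichs extension \cite[Sec.~VI.3.4]{Kato}, and dividing on both sides by the square root of the diagonal is the Birman--Schwinger device. It appears, on a formal level, in a remark on determinants in \cite[Sec.~4.2]{S17}. For positive semi-infinite matrices, a characteristic function of the Friedrichs extension is studied in \cite{SSw}. Reading Jordan chains from the principal part of a resolvent goes back to Keldysh \cite{Keldysh}. Finally, it is known that a real Jacobi matrix with a dominant diagonal can fail to be essentially self-adjoint if its entries grow fast; see \cite{Chihara}, and \cite{Yafaev} for a criterion analogous to ours in a different asymptotic regime.

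Section~\ref{sec:char} contains the corrected main theorem, Theorem~\ref{thm:main}. Multiplicities are treated in Section~\ref{sec:mult}. Section~\ref{sec:examples} shows that claim (i) holds for diagonals of at most factorial growth and gives the counterexample.

\section{The characteristic function and the spectrum}\label{sec:char}

\subsection{Sums over sets without neighbors}\label{subsec:F}

Let $x\in\ell^1(\Z)$ and $a,b\in\Z\cup\{\pm\infty\}$. Put
\[
 F_a^b:=\sum_{A}\prod_{k\in A}(-x_k),
\]
where $A$ runs over the finite subsets of $\{k\in\Z\mid a\le k<b\}$ that contain no two consecutive integers. The empty set contributes $1$. The sum is majorized term by term by the expansion of $\prod_{a\le k<b}(1+|x_k|)$. Hence it converges absolutely,
\begin{equation}\label{eq:bound}
 |F_a^b-1|\le\exp\Big(\sum_{a\le k<b}|x_k|\Big)-1,
\end{equation}
and, as $n\to+\infty$,
\begin{equation}\label{eq:limits}
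 F_n^{\infty}\to1,\qquad F_{-\infty}^{-n}\to1,\qquad
 F_{-n}^{\infty}\to F_{-\infty}^{\infty},\qquad F_{-\infty}^{n}\to F_{-\infty}^{\infty}.
\end{equation}
Sorting the sets $A$ according to whether they contain $n$ gives
\begin{equation}\label{eq:split}
 F_a^b=F_a^nF_{n+1}^b-x_nF_a^{n-1}F_{n+2}^b,\quad a\le n<b.
\end{equation}

\subsection{The characteristic function and two solutions}

Let $\der(\lambda)$ be the set of limits of convergent subsequences of $\{\lambda_n\}_{n\in\Z}$, and let $\C_0^\lambda$ be the complement of the closure of $\{\lambda_n\mid n\in\Z\}$. Throughout the paper we assume that, for at least one $z\in\C_0^\lambda$,
\begin{equation}\label{eq:assum}
 \sum_{n\in\Z}|x_n(z)|<\infty,\quad\text{where }\ x_n(z):=\frac{w_n^2}{(z-\lambda_n)(z-\lambda_{n+1})}.
\end{equation}
Put
\[
 d_n:=1+|\lambda_n|,\qquad a_n:=\frac{|w_n|}{\sqrt{d_nd_{n+1}}}.
\]
Since $|z-\lambda_n|\le(1+|z|)d_n$, condition \eqref{eq:assum} implies $\sum_n a_n^2<\infty$.

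Given $z_0\notin\der(\lambda)$, only finitely many $\lambda_n$ lie near $z_0$. Choose $\delta>0$ so that $|\lambda_n-z_0|\ge2\delta$ whenever $\lambda_n\ne z_0$, and let $D$ be the disc $|z-z_0|<\delta$. Then $D\setminus\{z_0\}\subset\C_0^\lambda$ and, for some constant $C$,
\begin{equation}\label{eq:compare}
 d_n\le 1+|z|+|z-\lambda_n|\le C|z-\lambda_n|,\quad\text{if } z\in D \text{ and } \lambda_n\ne z_0.
\end{equation}
Thus $|x_n(z)|\le C^2a_n^2$ on $D$ unless $z_0\in\{\lambda_n,\lambda_{n+1}\}$. It follows that the sums $F_a^b(z)$ formed with $x_n=x_n(z)$ are analytic on $\C_0^\lambda$. They are also analytic on all of $D$ if $\lambda_k\neq z_0$ for $a\le k\le b$. In the notation of \cite{S17}, $F_a^b(z)=\mathfrak{F}(\{\gamma_k^2/(z-\lambda_k)\}_{k=a}^b)$, where $\gamma_k\gamma_{k+1}=w_k$.

\begin{defn}
For $z\in\C_0^\lambda$, the \emph{characteristic function} is $F_{\cJ}(z):=F_{-\infty}^{\infty}(z)$. Define $\cP_n(z)$, $n\in\Z$, by $\cP_0=1$ and $(z-\lambda_n)\cP_n=w_{n-1}\cP_{n-1}$, and put
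\[
 f_n(z):=\cP_n(z)F_{n+1}^\infty(z),\qquad g_n(z):=\frac{F_{-\infty}^{n-1}(z)}{w_{n-1}\cP_{n-1}(z)}.
\]
For a fixed $z_0\notin\der(\lambda)$, let $r_+$ and $r_-$ count the indices $n>0$ and $n\le0$, respectively, with $\lambda_n=z_0$. On $D\setminus\{z_0\}$, put
\[
 \tilde f:=(z-z_0)^{r_+}f,\qquad \tilde g:=(z-z_0)^{r_-}g,\qquad \tilde F:=(z-z_0)^{r_++r_-}F_{\cJ}.
\]
The \emph{extended zero set} $\mathfrak{Z}(\cJ)$ consists of those $z_0\notin\der(\lambda)$ for which $\tilde F(z)\to0$ as $z\to z_0$.
\end{defn}

For $z_0\in\C_0^\lambda$, the tildes have no effect. Let $\cQ_+$ and $\cQ_-$ be the spaces of sequences $u$ for which $\sum d_n|u_n|^2$ converges at $+\infty$ and at $-\infty$, respectively. Put $\cQ:=\cQ_+\cap\cQ_-\subset\ell^2(\Z)$. Recall that, for two solutions of $\cJ u=zu$, the Wronskian $W(u,v):=w_n(u_nv_{n+1}-u_{n+1}v_n)$ is independent of $n$, and that it vanishes exactly when $u$ and $v$ are linearly dependent.

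\begin{lem}\label{lem:sol}
Let $z_0\notin\der(\lambda)$. The functions $\tilde f_n$, $\tilde g_n$, and $\tilde F$ extend analytically to $D$, and there
\begin{equation}\label{eq:sol}
 \cJ\tilde f=z\tilde f,\qquad \cJ\tilde g=z\tilde g,\qquad W(\tilde f,\tilde g)=\tilde F.
\end{equation}
Moreover, $0\ne\tilde f(z_0)\in\cQ_+$ and $0\ne\tilde g(z_0)\in\cQ_-$.
\end{lem}

\begin{proof}
On $\C_0^\lambda$, the recurrence for $\cP_n$ and three instances of \eqref{eq:split} give
\begin{align*}
 ((\cJ-z)f)_n&=(z-\lambda_n)\cP_n\big(F_n^\infty-F_{n+1}^\infty+x_nF_{n+2}^\infty\big)=0,\\
 ((\cJ-z)g)_n&=\cP_n^{-1}\big(x_{n-1}F_{-\infty}^{n-2}-F_{-\infty}^{n-1}+F_{-\infty}^{n}\big)=0,\\
 W(f,g)&=F_{-\infty}^nF_{n+1}^\infty-x_nF_{-\infty}^{n-1}F_{n+2}^\infty=F_{\cJ}.
\end{align*}
So \eqref{eq:sol} holds on $D\setminus\{z_0\}$.

For large $n$, the function $(z-z_0)^{r_+}\cP_n$ is analytic and zero-free on $D$, and $F_{n+1}^\infty$ is analytic on $D$. Hence $\tilde f_n$ is analytic on $D$ for large $n$, and then for all $n$ by the equation $\cJ\tilde f=z\tilde f$. Since $F_{n}^\infty(z_0)\to1$, we have $\tilde f_n(z_0)\ne0$ for large $n$ and, by \eqref{eq:compare},
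\[
 \frac{d_{n+1}|\tilde f_{n+1}(z_0)|^2}{d_n|\tilde f_n(z_0)|^2}
 \sim\frac{d_{n+1}|w_n|^2}{d_n|z_0-\lambda_{n+1}|^2}\le C^2a_n^2\to0,\quad n\to+\infty.
\]
By the ratio test, $\tilde f(z_0)\in\cQ_+$. The same argument applies to $\tilde g$ as $n\to-\infty$. There $(z-z_0)^{r_-}/\cP_{n-1}$ is analytic and zero-free on $D$, and $\tilde g_{n-1}(z_0)/\tilde g_n(z_0)\sim w_{n-1}/(z_0-\lambda_{n-1})$. Finally, $\tilde F=W(\tilde f,\tilde g)$ is analytic on $D$, and \eqref{eq:sol} extends to $z_0$ by continuity.
\end{proof}

\subsection{The Jacobi operators}

Let $\{e_n\}_{n\in\Z}$ be the standard basis of $\ell^2(\Z)$. The maximal operator $J_{\max}$ is the restriction of $\cJ$ to $\{u\in\ell^2(\Z)\mid\cJ u\in\ell^2(\Z)\}$. The minimal operator $J_{\min}$ is the closure of its restriction to $\spn\{e_n\mid n\in\Z\}$; see \cite{Beckermann} for background. As in \eqref{eq:dom}, $J$ denotes the restriction of $J_{\max}$ to those vectors of its domain that lie in $\cQ$.

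\begin{lem}\label{lem:J}
\begin{enumerate}[{\upshape a)}]
\item For any $z\in\C$, two solutions of $\cJ u=zu$ that both lie in $\cQ_+$, or both lie in $\cQ_-$, are linearly dependent.
\item If $z\notin\der(\lambda)$ is not an eigenvalue of $J$, then $J-z$ has a bounded inverse defined on all of $\ell^2(\Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
a) We have $|w_nu_nv_{n+1}|=a_n\,|\sqrt{d_n}\,u_n|\,|\sqrt{d_{n+1}}\,v_{n+1}|\to0$ at the end in question, and likewise with $u$ and $v$ exchanged. Hence $W(u,v)=0$.

b) The bounded diagonal operator $S:=\operatorname{diag}(d_n^{-1/2})$ maps $\ell^2(\Z)$ bijectively onto $\cQ$. Consider the tridiagonal matrix $T:=S(\cJ-z)S$. Its off-diagonal entries have moduli $a_n\to0$. Its diagonal entries $(\lambda_n-z)/d_n$ are bounded and, by \eqref{eq:compare}, all but finitely many of them have modulus at least $1/C$. So $T$ is the sum of a boundedly invertible operator and a compact one. For $v,y\in\ell^2(\Z)$,
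\[
 Tv=Sy\iff Sv\in\Dom J\ \text{ and }\ (J-z)Sv=y.
\]
Taking $y=0$ shows that $T$ is injective. By the Fredholm alternative, $T$ is boundedly invertible, and the same equivalence gives $(J-z)^{-1}=ST^{-1}S$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Assume \eqref{eq:assum}, and assume that $F_{\cJ}$ is not identically zero on $\C_0^\lambda$.
\begin{enumerate}[{\upshape i)}]
\item The operator $J$ is closed and $J_{\min}\subset J\subset J_{\max}$. Fix any $z\in\C_0^\lambda$ with $F_{\cJ}(z)\ne0$. If both series
\begin{equation}\label{eq:series}
 \sum_{n=1}^\infty\prod_{k=1}^n\left|\frac{z-\lambda_k}{w_k}\right|^2,\qquad
 \sum_{n=1}^\infty\prod_{k=1}^n\left|\frac{z-\lambda_{-k}}{w_{-k-1}}\right|^2
\end{equation}
diverge, then $J_{\min}=J=J_{\max}$. Otherwise, both inclusions are strict.
\item $\mathfrak{Z}(\cJ)=\spec_p(J)\setminus\der(\lambda)=\spec(J)\setminus\der(\lambda)$.
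\item The resolvent set $\rho(J)$ is nonempty. For $z\in\rho(J)\setminus\der(\lambda)$, the entries $G_{i,j}(z):=\langle e_i,(J-z)^{-1}e_j\rangle$ are
\begin{equation}\label{eq:green}
 G_{i,j}(z)=-\frac{f_M(z)g_m(z)}{F_{\cJ}(z)}
 =-\frac1{w_M}\Bigg(\prod_{k=m}^M\frac{w_k}{z-\lambda_k}\Bigg)\frac{F_{-\infty}^{m-1}(z)F_{M+1}^\infty(z)}{F_{\cJ}(z)},
\end{equation}
where $m:=\min(i,j)$ and $M:=\max(i,j)$. If $z$ is one of the $\lambda_n$, these expressions stand for their limits at $z$.
\end{enumerate}
\end{thm}

\begin{proof}
We prove ii), iii), and i), in this order. In the first two steps, $z_0\notin\der(\lambda)$, and $\tilde f$, $\tilde g$, $\tilde F$ are evaluated at $z_0$.

ii) If $\tilde F=0$, then $\tilde f$ and $\tilde g$ are proportional, so $\tilde f$ lies in $\cQ$ and is an eigenvector of $J$. Conversely, by Lemma~\ref{lem:J}\,a), an eigenvector of $J$ for $z_0$ is a multiple of both $\tilde f$ and $\tilde g$, which forces $\tilde F=0$. This is the first equality. The second one is Lemma~\ref{lem:J}\,b).

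iii) By ii), $\rho(J)$ contains every point of $\C_0^\lambda$ at which $F_{\cJ}\neq0$. Let $z_0\in\rho(J)$, so that $\tilde F\ne0$. Fix $j$ and put $u_i:=-\tilde f_{\max(i,j)}\tilde g_{\min(i,j)}/\tilde F$. Then $u\in\cQ$, and $(\cJ-z_0)u$ vanishes at every $i\ne j$. At $i=j$, the equation for $\tilde g$ shows that it equals $w_j(\tilde f_j\tilde g_{j+1}-\tilde f_{j+1}\tilde g_j)/\tilde F=1$. Hence $u=(J-z_0)^{-1}e_j$. Since $\tilde f_M\tilde g_m/\tilde F=f_Mg_m/F_{\cJ}$ on a punctured neighborhood of $z_0$, the first equality in \eqref{eq:green} follows. The second is the definition of $f$ and $g$.

i) Having a bounded resolvent, $J$ is closed. Its domain contains every $e_n$, so $J_{\min}\subset J\subset J_{\max}$. Let $N:=\Ker(J_{\max}-z)$. The operator $J-z$ is an isomorphism of $\Dom J$, with the graph norm, onto $\ell^2(\Z)$. This has two consequences. First, $\Dom J_{\max}$ is the direct sum of $\Dom J$ and $N$. Second, $J_{\min}=J$ if and only if the vectors $(\cJ-z)e_n$ span a dense subspace. As the matrix $\cJ$ is symmetric, $y\in\ell^2(\Z)$ is orthogonal to all these vectors exactly when $\overline y\in N$. Thus each of the equalities $J=J_{\max}$ and $J_{\min}=J$ is equivalent to $N=\{0\}$.

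The solutions $f=f(z)$ and $g=g(z)$ are independent; $f$ is square summable at $+\infty$, and $g$ at $-\infty$. If $\alpha f+\beta g\in\ell^2(\Z)$ with $\beta\ne0$, then $g\in\ell^2(\Z)$. Hence $N\ne\{0\}$ if and only if $g$ is square summable at $+\infty$ or $f$ is square summable at $-\infty$. By \eqref{eq:limits}, as $n\to+\infty$,
\[
 g_{n+1}\sim\frac{F_{\cJ}(z)}{w_0}\prod_{k=1}^n\frac{z-\lambda_k}{w_k},\qquad
 f_{-n-1}\sim F_{\cJ}(z)\,\frac{z-\lambda_0}{w_{-1}}\prod_{k=1}^n\frac{z-\lambda_{-k}}{w_{-k-1}}.
\]
So $N\ne\{0\}$ if and only if one of the series \eqref{eq:series} converges.
\end{proof}

\begin{rem}
The choice of $J$ is forced, since a resolvent is determined by its matrix \eqref{eq:green}. Moreover, if a series in \eqref{eq:series} converges, then for every $z\in\rho(J)$ the operator $J_{\min}-z$ is not surjective and $J_{\max}-z$ is not injective. In that case, ii) is false for both $J_{\min}$ and $J_{\max}$.
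\end{rem}

\section{The order of a zero and the algebraic multiplicity}\label{sec:mult}

\subsection{The Riesz projection}

We recall a standard fact \cite[Sec.~III.6.5]{Kato}. Let $z_0$ be an isolated point of the spectrum of a closed operator $J$. For $\varphi$ analytic near $z_0$, put
\[
 P_\varphi:=-\frac1{2\pi\ii}\oint\varphi(z)(J-z)^{-1}\,\dd z,
\]
where the contour is a small positively oriented circle about $z_0$. Then $P:=P_1$ is a bounded projection, and $(1-P)(J-z)^{-1}$ extends analytically to $z_0$. Consequently, $\Ran P_\varphi\subset\Ran P$. The algebraic multiplicity is $\nu_a(z_0):=\dim\Ran P$. If it is finite, $\Ran P$ is the space of generalized eigenvectors. The geometric multiplicity of any eigenvalue $z$ is $\nu_g(z):=\dim\Ker(J-z)$.

\subsection{Multiplicities and generalized eigenvectors}

The next theorem is \cite[Thm.~20]{S17} for the operator $J$. That result concerns $z_0\in\C_0^\lambda$, where the tildes can be dropped. The proof below covers the points $\lambda_n\notin\der(\lambda)$ as well.

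\begin{thm}\label{thm:mult}
Under the assumptions of Theorem~\ref{thm:main}, the following holds.
\begin{enumerate}[{\upshape i)}]
\item $\nu_g(z)=1$ for every $z\in\spec_p(J)$.
\item Let $\C\setminus\der(\lambda)$ be connected and $z_0\in\spec(J)\setminus\der(\lambda)$. Then $z_0$ is an isolated eigenvalue, and $\nu_a(z_0)$ is the order $p$ of $z_0$ as a zero of $\tilde F$. The vectors $\tilde f(z_0),\tilde f'(z_0),\dots,\tilde f^{(p-1)}(z_0)$ form a basis of the space of generalized eigenvectors.
\end{enumerate}
\end{thm}

\begin{proof}
Claim i) follows from Lemma~\ref{lem:J}\,a).

By Lemma~\ref{lem:sol}, $F_{\cJ}$ is meromorphic on the connected open set $\C\setminus\der(\lambda)$, and it is not identically zero. So $p$ is finite and, by Theorem~\ref{thm:main}, $z_0$ is an isolated eigenvalue. Let $V$ be the span of the sequences $\tilde f^{(k)}(z_0)$, $0\le k<p$, with derivatives taken entrywise. Differentiating \eqref{eq:sol} gives $(\cJ-z_0)\tilde f^{(k)}(z_0)=k\tilde f^{(k-1)}(z_0)$. As $\tilde f(z_0)$ is a nonzero element of the kernel of $\cJ-z_0$, it follows that $\dim V=p$. It remains to show that $\Ran P=V$.

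For fixed $j$ and $z\neq z_0$ near $z_0$, the sequence $h_i:=(\tilde f_i\tilde g_j-\tilde f_j\tilde g_i)/\tilde F$ solves $\cJ h=zh$ with $h_j=0$ and $h_{j+1}=-1/w_j$. Hence every $h_i$ is a polynomial in $z$. By \eqref{eq:green}, $G_{i,j}+\tilde f_i\tilde g_j/\tilde F$ equals $0$ for $i\ge j$ and $h_i$ for $i<j$. Therefore, entry by entry,
\begin{equation}\label{eq:res}
 P_\varphi e_j=\Res_{z=z_0}\ \frac{\varphi(z)\tilde g_j(z)}{\tilde F(z)}\,\tilde f(z).
\end{equation}

Take $\varphi=1$. The scalar factor in \eqref{eq:res} has a pole of order at most $p$, so $Pe_j\in V$ for all $j$. The span of the vectors $Pe_j$ is dense in $\Ran P$ and has finite dimension, whence $\Ran P\subset V$.

Conversely, choose $j$ with $\tilde g_j(z_0)\ne0$. For $0\le k<p$, the function
\[
 \varphi(z):=\frac{k!\,\tilde F(z)}{(z-z_0)^{k+1}\tilde g_j(z)}
\]
is analytic at $z_0$, and \eqref{eq:res} gives $\tilde f^{(k)}(z_0)=P_\varphi e_j\in\Ran P$.
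\end{proof}

\section{Growth of the diagonal and uniqueness of the operator}\label{sec:examples}

\subsection{The case of at most factorial growth}

The following condition covers the three concrete examples of \cite[Sec.~4]{S17}, whose diagonals are $1/(n+\alpha)$, $n$, and $q^n$.

\begin{cor}
In the setting of Theorem~\ref{thm:main}, suppose that there is $B\ge1$ such that $|\lambda_n|\le B^{|n|}\,|n|!$ for infinitely many positive and infinitely many negative $n$. Then $J_{\min}=J_{\max}$.
\end{cor}

\begin{proof}
The $n$th term of the first series in \eqref{eq:series} is
\[
 t_n=\left|\frac{z-\lambda_1}{z-\lambda_{n+1}}\right|\,\prod_{k=1}^n\frac1{|x_k(z)|}.
\]
Choose $K\geq1$ with $\sum_{k>K}|x_k(z)|\le1/(2B)$. The multinomial theorem gives $(n-K)!\prod_{k=K+1}^n|x_k(z)|\le(2B)^{K-n}$ for $n>K$. Hence $t_n\ge c\,2^n(n+1)^{-K-1}$ for infinitely many $n$, with a constant $c>0$, and the series diverges. The second series is the first one for the reflected coefficients $\lambda_{-k}$ and $w_{-k-1}$.
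\end{proof}

\subsection{The case of rapid growth}

\begin{example}\label{ex:counter}
For $n\in\Z$, put
\[
 \lambda_n:=4^{n^2},\qquad w_n:=2^{\,n^2+(n+1)^2-|n|-1}.
\]
Then $\der(\lambda)=\emptyset$, $0\in\C_0^\lambda$, and $x_n(0)=4^{-|n|-1}$. Since $\sum_n|x_n(0)|=5/12<\log2$, condition \eqref{eq:assum} holds, and $F_{\cJ}(0)\ne0$ by \eqref{eq:bound}. So all assumptions of \cite[Thm.~14]{S17} are satisfied. However, $\lambda_k/w_k=2^{-k}$ for $k\ge1$. The first series in \eqref{eq:series} therefore converges at $z=0$, and $J_{\min}\ne J_{\max}$.

The failure can also be seen without Theorem~\ref{thm:main}. If $\cJ u=0$, then $v_n:=2^{n^2}u_n$ satisfies
\[
 2^{-|n-1|-1}v_{n-1}+v_n+2^{-|n|-1}v_{n+1}=0.
\]
Thus $|v_{n\pm1}|\le2^{|n|+3}\max(|v_n|,|v_{n\mp1}|)$, which yields $v_n=O(2^{n^2/2+3|n|})$ and $u\in\ell^2(\Z)$. Hence $0$ is an eigenvalue of $J_{\max}$ of geometric multiplicity two, although $0\notin\mathfrak{Z}(\cJ)$.
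\end{example}

\begin{rem}
The proof in \cite{S17} passes from the matrix identity $G(z)(\cJ-z)=I$ to the conclusion that $G(z)$ is a left inverse of $J_{\max}-z$. This step needs a summation by parts whose boundary terms need not vanish on $\Dom J_{\max}$. In Example~\ref{ex:counter}, $J_{\max}$ has no left inverse at all. Restricted to $n\ge1$, the same example is a real semi-infinite matrix that satisfies the convergence condition and is in the limit circle case. The corresponding uniqueness assertion in \cite{SS13} therefore needs an additional hypothesis too.
\end{rem}

\begin{thebibliography}{9}

\bibitem{Beckermann}
B.~Beckermann, \emph{Complex Jacobi matrices}, J. Comput. Appl. Math. \textbf{127} (2001), 17--65.

\bibitem{Chihara}
T.~S.~Chihara, \emph{Hamburger moment problems and orthogonal polynomials}, Trans. Amer. Math. Soc. \textbf{315} (1989), 189--203.

\bibitem{Kato}
T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, Berlin, 1976.

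\bibitem{Keldysh}
M.~V.~Keldysh, \emph{On the completeness of the eigenfunctions of some classes of non-selfadjoint linear operators}, Russian Math. Surveys \textbf{26} (1971), no.~4, 15--44.

\bibitem{S17}
F.~\v Stampach, \emph{The characteristic function for complex doubly infinite Jacobi matrices}, arXiv:1702.07496 (2017).

\bibitem{SS11}
F.~\v Stampach and P.~\v S\v tov\'\i\v cek, \emph{On the eigenvalue problem for a particular class of finite Jacobi matrices}, Linear Algebra Appl. \textbf{434} (2011), 1336--1353; arXiv:1011.1241.

\bibitem{SS13}
F.~\v Stampach and P.~\v S\v tov\'\i\v cek, \emph{The characteristic function for Jacobi matrices with applications}, Linear Algebra Appl. \textbf{438} (2013), 4130--4155; arXiv:1201.1743.

\bibitem{SSw}
P.~\v S\v tov\'\i\v cek and G.~\'Swiderski, \emph{On positive Jacobi matrices with compact inverses}, arXiv:2409.19644 (2024).

\bibitem{Yafaev}
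D.~R.~Yafaev, \emph{Asymptotic behavior of orthogonal polynomials without the Carleman condition}, arXiv:1911.10475 (2019).

\end{thebibliography}

\end{document}
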